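\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RP}{\mathbb{RP}^2}

\title{Triangles in simple arrangements of pseudolines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the maximum number of triangles in a simple arrangement of
$n$ pseudolines, for every $n$, up to an absolute additive constant.
\end{abstract}

\section{Introduction}

A {\em pseudoline} is a one-sided simple closed curve in $\RP$.
A {\em simple arrangement} is a finite family of pseudolines in which
any two meet exactly once, crossing there, and no three have a common
point. Let $p_3(n)$ be the largest number of triangular faces in a
simple arrangement of $n\ge4$ pseudolines. There are $n(n-1)$ edges,
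and no edge lies on two triangles, so that
$$
 p_3(n)\le n(n-1)/3.
$$
An arrangement attaining this bound will be called {\em perfect}.
The problem of finding $p_3(n)$ goes back to Gr\"unbaum \cite{Gr}.
Its affine counterpart is the Kobon triangle problem for simple
arrangements of pseudolines.

Harborth \cite{Ha} and Roudneff \cite{Ro} constructed infinitely many
perfect arrangements by passing from $n$ pseudolines to $2n-2$.
Further starting values were found by computer \cite{BRS,BBL}, and some
of the resulting families can be drawn with straight lines
\cite{FR,BBL}. Blanc \cite{Bl} found the best polynomial upper bound in
each residue class modulo $6$. These constructions give finitely many
exponentially growing sequences, and hence $O(\log x)$ values of $n$
below $x$. For general $n$, F\"uredi and Pal\'asti \cite{FP} proved
$p_3(n)\ge n(n-3)/3$. As far as we know, the published bounds for
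general $n$ differ by a term linear in $n$.

Our main result reduces this difference to a constant:

\begin{theorem}\label{th:main}
There is an absolute constant $C$ such that
$$
 n(n-1)/3-C\le p_3(n)\le n(n-1)/3
$$
for every even $n\ge4$.
\end{theorem}

The odd case and the affine problem follow. Write $a_3(n)$ for the
largest number of bounded triangular faces in a simple arrangement of
$n$ pseudolines in $\mathbb R^2$.

\begin{corollary}\label{cr:other}
For odd $n$, both $p_3(n)$ and $a_3(n)$ are $n(n-2)/3-O(1)$.
For even $n$, one has $a_3(n)=n(n-5/2)/3-O(1)$.
\end{corollary}

One step of the proof is an operation which passes from $n$ pseudolines
to $2n-4$. In a suitable residue class it loses nothing, and gives
many new perfect arrangements:

\begin{theorem}\label{th:perfect}
The number of $n\le x$ with $p_3(n)=n(n-1)/3$ is
$\Omega(x^\alpha)$, where
$\alpha=\log_2\frac{1+\sqrt5}{2}>0.69$.
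\end{theorem}

We do not determine the exact value of $p_3(n)$ for every $n$, and we
do not claim that our arrangements can be drawn with straight lines.

The plan of the paper is as follows. In Section~\ref{sc:bands}, we show
that a bounded number of superfluous crossings is harmless, and
introduce the bands from which our arrangements are built.
In Section~\ref{sc:ribbons}, we construct a band with two additional
strands and prove Theorem~\ref{th:perfect}.
In Section~\ref{sc:three}, we make three bands cross one another
cyclically, and prove Theorem~\ref{th:main} and
Corollary~\ref{cr:other}. All implied constants are absolute.

\section{Curve systems and bands}\label{sc:bands}

A {\em curve system} of order $n\ge4$ consists of $n$ closed curves in
$\RP$, each non-zero in $H_1(\RP;\mathbb Z/2)$, whose intersections and
self-intersections are finitely many transversal double points.
We call such curves one-sided even if they are not simple.
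Any two of them cross an odd number of times. If $X$ is the number of
crossings, then the {\em excess} $X-\binom n2$ is non-negative, and it
vanishes exactly for simple arrangements.

A {\em shading} is a set of triangular faces, no two of which share an
edge. If it has $T$ elements, then its {\em defect} $2X-3T$ is the
number of edges lying on no shaded triangle. In a simple arrangement we
shade all the triangles.

The next lemma is a standard uncrossing argument; see \cite{Li} for
curves in $\RP$, and the proof of \cite[Theorem 1.1]{BIU} for zigzag
paths of dimer models.

\begin{lemma}\label{lm:uncross}
A curve system with excess $e$ and defect $\delta$ gives a simple
arrangement of the same order with defect at most $\delta+4e$.
\end{lemma}

\begin{proof}
At a self-crossing, one of the two smoothings leaves a single curve,
and its homology class is unchanged. Suppose that two simple curves
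cross at two points, which divide them into arcs $\alpha_1,\alpha_2$
and $\beta_1,\beta_2$. Since $\beta_1\cup\beta_2$ is one-sided, we can
choose the numbering so that $\alpha_1\cup\beta_1$ is one-sided.
Then so is $\alpha_2\cup\beta_2$, and these two curves are obtained by
smoothing the two crossings. Repeating these steps gives a simple
arrangement after exactly $e$ smoothings. Each smoothing removes one
crossing and at most two shaded triangles.
\end{proof}

We describe $M$ strands running from left to right by a word in
$s_1,\dots,s_{M-1}$, where $s_p$ crosses the strands at heights $p$ and
$p+1$. A strand is named by its initial height. A word is
{\em reversing} if every strand $x$ ends at height $M+1-x$.
The {\em layer} $L_\ell$ is the product of all $s_p$ with
$p\equiv\ell\pmod2$.

The strands of $L_1\cdots L_N$ will be called {\em tracks}.
An odd track $x$ rises to height $M$, pauses in layer $M+1-x$, and then
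falls. An even track $x$ falls to height $1$, pauses in layer $x$, and
then rises. In particular, $L_1\cdots L_M$ is reversing; this is the
odd-even sorting network. Two tracks $x<x'$ of the same parity cross at
the letter $s_p$ of $L_\ell$, where
\begin{equation}\label{eq:cell}
 (p,\ell)=
 \begin{cases}
 \bigl(\frac{x'-x}2,\ \frac{x+x'}2\bigr)&\text{if $x$ is even},\\[2pt]
 \bigl(M-\frac{x'-x}2,\ M+1-\frac{x+x'}2\bigr)&\text{if $x$ is odd}.
 \end{cases}
\end{equation}

Let $M$ and $N$ be odd. In the M\"obius strip
$$
 [0,N]\times[0,M+1]\,/\,(0,y)\sim(N,M+1-y),
$$
draw horizontal strands at heights $1,\dots,M$, and vertical
{\em rungs} $r_0,\dots,r_{N-1}$ at the integer abscissae.
Put $r_N=r_0$. The cell $(p,\ell)$, in row $p$ and column $\ell$, is
$[\ell-1,\ell]\times[p,p+1]$. It is {\em dark} if
$p\equiv\ell\pmod2$, and {\em light} otherwise. This is a chessboard
coloring of the M\"obius strip. Cells in rows $0$ and $M$ are
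{\em outer}, and the others are {\em inner}.

A {\em band} is obtained by replacing, in every inner dark cell, one
pair of opposite sides by the two diagonals. We shade the two resulting
triangles. If the horizontal sides are replaced, two strands cross.
If the vertical sides are replaced, two rungs cross, and we call the
cell a {\em hole}. We allow no holes in columns $1$ and $N$. The word
of the strands is $L_1\cdots L_N$ with the letters of the holes deleted.

Directly after $L_1$ or $L_N$, we also allow the insertion of any
sequence of {\em turns}
$$
 \tau_p=s_p\,s_{p-1}\,s_{p+1}\qquad(p\text{ even}).
$$
A turn changes the order of four consecutive strands from $(a,b,c,d)$
to $(c,a,d,b)$. It adds three crossings and two triangles, in rows
$p\pm1$, which we shade. A band with $\rho$ turns therefore has
$X=MN+(M-1)N/2+3\rho$ crossings and $T=(M-1)N+2\rho$ shaded
triangles, so that
\begin{equation}\label{eq:band}
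 2X-3T=2N.
\end{equation}

\begin{lemma}\label{lm:exchange}
Suppose that a shaded curve system contains a band with the shading
just described, and that no shaded triangle meets a light outer cell.
Then replacing the band by any other band with the same number of rungs
does not change $2X-3T$. The condition on light outer cells is
automatic if the first band has at least three strands.
\end{lemma}

\begin{proof}
The dark outer cells occupy the same places along the boundary in both
bands. Each is bounded by two rung ends and one edge of a strand.
Hence the shaded triangles not contained in the band survive, and
\eqref{eq:band} gives the first assertion. If $M\ge3$, the face meeting
a light outer cell shares an edge with a shaded triangle of the band.
\end{proof}

The {\em plain} band has $M=N$, no holes and no turns. Its word is
reversing, so its strands close up to $M$ pseudolines. This gives the
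doubling construction of \cite{Ha,Ro}. Call a pseudoline {\em clean} if
each of its edges lies on a triangle. In an arrangement of defect
$\delta$, at most $\delta$ pseudolines are not clean.

\begin{proposition}\label{pr:double}
If a simple arrangement of order $n$ has a clean pseudoline, then $n$
is even, and there is a simple arrangement of order $2n-2$ with the
same defect.
\end{proposition}

\begin{proof}
The $n-1$ triangles along the pseudoline lie on alternating sides,
since no two share an edge. As the pseudoline is one-sided, $n-1$ is
odd. A neighborhood of it is thus a band with one strand and $n-1$
rungs, with these triangles in the dark outer cells. Replace it by the
plain band. The excess remains zero, and Lemma~\ref{lm:exchange}
applies.
\end{proof}

\section{Ribbons and perfect arrangements}\label{sc:ribbons}

A band is {\em regular} if each column has at most one hole, and every
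hole in an odd column lies lower than the holes in the adjacent
columns. Read from bottom to top, its rungs then undergo the
transpositions of the odd columns with holes, followed by those of the
even columns with holes. Their permutation depends only on which
columns have holes.

The following lemma trades crossings of rungs for two additional
strands.

\begin{lemma}\label{lm:wide}
Let $N$ be odd and $M=N+2$.
\begin{enumerate}
\item[(i)] There is a regular band with $M$ strands and $N$ rungs which
has holes in all but $O(1)$ columns, and none in the first six.
Its word has length $\binom M2+O(1)$, and becomes reversing when $O(1)$
letters are appended.
\item[(ii)] If $M\equiv3\pmod6$ and $M\ge9$, there is a regular band
with $M$ strands and $N$ rungs which has holes exactly in columns
$2,\dots,N-2$. Its word is reversing and has length $\binom M2$.
\end{enumerate}
\end{lemma}

\begin{proof}
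(i) We may assume that $M$ is large. Put
$$
 P=\{p\equiv-M\!\!\pmod 6:\ 7\le p\le M-7\},\qquad
 R=\prod_{p\in P}\tau_{p+1}\tau_{p-1}.
$$
On the heights $p-2,\dots,p+3$, the word $R$ acts by
\begin{equation}\label{eq:R}
 (a_1,\dots,a_6)\mapsto(a_5,a_1,a_3,a_2,a_6,a_4).
\end{equation}
Insert $R$ after $L_1$ and after $L_N$. For each $p\in P$, make holes
of the cells
\begin{align*}
 H_p^-&=\{(1,p),\ (2,p+1),\ (1,p+2)\},\\
 H_p^+&=\{(M-1,M-p),\ (M-2,M-p+1),\ (M-1,M-p+2)\}.
\end{align*}
Since $M-p\equiv p+3\pmod6$, the lower and upper holes occupy
alternating groups of three columns, apart from $O(1)$ columns at the
ends. The band is regular, and its word has length
$$
 N(M-1)/2+12|P|-6|P|=\tbinom M2+O(1).
$$

We follow the strands along the tracks of $L_1\cdots L_N$. A hole
exchanges the occupants of the two tracks which would cross there.
By \eqref{eq:cell}, $H_p^-$ consists of the mutual crossings of the
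tracks $p-1,p+1,p+3$, and $H_p^+$ of those of $p-2,p,p+2$. In each
triple, the three exchanges together swap the first and the last
occupant. With \eqref{eq:R}, this gives the following occupants:
$$
\begin{array}{l|cccccc}
 \text{track}&p-2&p-1&p&p+1&p+2&p+3\\ \hline
 \text{after }L_1R&p-1&p+3&p-2&p+1&p&p+2\\
 \text{after the holes}&p&p+2&p-2&p+1&p-1&p+3
\end{array}
$$
After $N=M-2$ layers, an odd track $x\ge3$ is at height $M+3-x$, and an
even track $x\le M-3$ is at height $M-1-x$. The tracks $1$ and $M-1$
are at heights $M-1$ and $1$.

Suppose that $p,p+6\in P$, and put $p'=M-p-3\in P$. The heights
$p'-2,\dots,p'+3$ are the ends of the tracks
$p+8,p+3,p+6,p+1,p+4,p-1$. By the table, they carry the strands
\begin{equation}\label{eq:six}
 p+5,\quad p+3,\quad p+4,\quad p+1,\quad p+6,\quad p+2.
\end{equation}
The final $R$ puts these in the order $p+6,\dots,p+1$, as required for
a reversing word. Only $O(1)$ strands near $1$ and near $M$ remain.
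Every strand $x$ ends within a bounded distance of $M+1-x$, so $O(1)$
further letters put these in their places.

(ii) Take $P=\{3,9,\dots,M-6\}$ instead, omit the holes $H_3^+$, and
add the hole $(M-1,2)$. The band is regular, with holes in columns
$2,\dots,N-2$. The tracks $1,3,5$ now keep the strands $2,1,3$, and
take them to the correct heights $M-1,M,M-2$. The added hole exchanges
the occupants of the tracks $M-2$ and $M$, and the track $M-1$ takes
the strand $M-1$ to height $1$. Hence \eqref{eq:six} holds for every
$p\in P$, including $p=M-6$, and the word is reversing. Its length is
$N(M-1)/2+2(M-3)-(N-3)=\binom M2$.
\end{proof}

To use this band, we need a place where the rungs already cross in the
same way. A {\em ribbon} in a shaded curve system is a band, shaded as
above, which has three strands belonging to three of the curves, no
turns, and holes in all but three columns. It is regular. We call it
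{\em standard} if the three columns without holes are cyclically
consecutive. These can then be numbered $N-1,N,1$, after reflecting the
heights if necessary.

\begin{lemma}\label{lm:ribbon}
The strands $1,2,4$ of a plain band with $N\ge5$ form a standard ribbon.
So do the strands $1,2,3$ of the band in Lemma~\ref{lm:wide}(ii).
\end{lemma}

\begin{proof}
In both cases the three strands rise side by side across the band.
We list what the middle one meets, omitting the other two.

In the plain band, let $f_\ell$ be the strand which crosses strand $1$
in $L_\ell$. Strand $2$ meets
$$
 r_1,\ r_2,\ r_3,f_3,\ r_4,f_4,\ \dots,\ r_{N-1},f_{N-1},\ r_N.
$$
The list for strand $1$ is obtained by exchanging each pair
$r_\ell,f_\ell$, and that for strand $4$ by exchanging each pair
$f_\ell,r_{\ell+1}$, for $3\le\ell\le N-1$. Each exchange is a single
crossing in the strip between two neighboring strands, that is, a hole
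of the ribbon. These holes alternate between the two strips.
The three remaining gaps, from $r_0$ to $r_3$, contain the mutual
crossings of the three strands.

In the other band, put $g_1=4$, and let $g_\ell$ be the strand which
crosses strand $1$ in $L_\ell$ for $2\le\ell\le N-2$. No hole of the
band lies between the three strands, and we name the rungs by their
abscissae there. Strand $1$ meets
$$
 r_0,\ 6,\ g_1,r_1,\ g_2,r_2,\ \dots,\ g_{N-2},r_{N-2},\ r_{N-1}.
$$
For strand $2$ one exchanges each pair $g_\ell,r_\ell$. For strand $3$
one exchanges the pair $6,g_1$ and each pair $r_\ell,g_{\ell+1}$.
The three remaining gaps, from $r_{N-2}$ through $r_{N-1}$ and $r_0$ to
$6$, contain the mutual crossings.

In both cases the triangles of the ribbon are shaded triangles of the
original band.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:perfect}]
Let $S$ be the set of $n\ge10$ for which there is a perfect arrangement
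of order $n$ with a standard ribbon. Four lines in general position form
a perfect arrangement. Proposition~\ref{pr:double} and
Lemma~\ref{lm:ribbon} show that $10\in S$, and that $n\in S$ implies
$2n-2\in S$.

Let $n\in S$ with $n\equiv4\pmod6$. The ribbon has $N=n-3$ rungs, so we
can replace it by the band of Lemma~\ref{lm:wide}(ii). Exactly the same
pairs of rungs cross in the two bands. The $n-1$ new curves cross each
other and each old curve once. The result is a simple arrangement of
order $2n-4$. It is perfect by Lemma~\ref{lm:exchange}, and has a
standard ribbon by Lemma~\ref{lm:ribbon}.

Thus an element of $S$ congruent to $4$ modulo $6$ has two successors,
congruent to $0$ and $4$, and an element congruent to $0$ has one
successor, congruent to $4$. A successor determines its predecessor by
its residue modulo $4$, so no number occurs twice. The generations
descending from $10$ have sizes $1,2,3,5,\dots$, and the $d$-th lies
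below $10\cdot2^d$. The theorem follows.
\end{proof}

\section{Three bands and bounded defect}\label{sc:three}

We now take three bands, and use the strands of each as the rungs of
the preceding one. The cyclic pattern resembles Bose's construction of
Steiner triple systems \cite{Bo}. Each band has slightly more strands
than the preceding one can accept, and the surplus strands will be
reassembled into additional curves.

\begin{proposition}\label{pr:three}
For every large $n\equiv2,4\pmod6$, there is a shaded curve system of
order $n$ with excess and defect $O(1)$. If $n\equiv2\pmod6$, it can be
chosen to contain a ribbon with $n-3$ rungs.
\end{proposition}

\begin{proof}
Let $m$ be large and odd, let $\varepsilon\in\{0,1\}$, and put
$$
 t=1+2\varepsilon,\qquad N=m+2+2\varepsilon,\qquad
 M=N+2\varepsilon=m+2t.
$$
The order will be $n=3m+4t+1$. This is $3m+5$ or $3m+13$, so it runs
through both residue classes.

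{\em The pieces.}
If $\varepsilon=0$, take the plain band with $N$ rungs. If
$\varepsilon=1$, take the band of Lemma~\ref{lm:wide}(i), with its word
completed to a reversing one. Choose $2t$ {\em special} strands with
initial heights $M/2+O(1)$, of which $t$ pause at the top and $t$ at
the bottom, in columns $N/2+O(1)$. For $\varepsilon=1$, one can take
the strands which $L_1R$ places on the tracks $p+2$ and $p-1$, for $t$
central values of $p$. The other $m$ strands are {\em ordinary}.

Cut the band along $r_0$, and discard the rungs
$r_1,\dots,r_{1+2\varepsilon}$ and the columns between them.
The discarded word is empty or $L_2L_3$. What remains is the
{\em head}, which is column $1$, and the {\em body}, which consists of
columns $2+2\varepsilon,\dots,N$ and the $m$ rungs between them.
Take three copies, indexed by $i\in\mathbb Z/3$.

{\em The surface.}
Glue three unit squares $Q_i$ by
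$$
 (x,1)_i\sim(0,1-x)_{i+1},\qquad (x,0)_i\sim(1,x)_{i+1}.
$$
The result has four vertices, six edges and three faces, and is
therefore $\RP$. The three edges of the second kind form a simple closed
curve $\lambda$ whose complement is a disc. So $\lambda$ is a
pseudoline, and a closed curve is one-sided exactly when it crosses
$\lambda$ an odd number of times.

Draw body $i$ in $Q_i$, running from left to right. Below it draw head
$i+1$, running upward from the bottom side, with its heights increasing
from right to left. Across $\lambda$, join the end of body $i+1$ to the
beginning of head $i+1$. This reverses the heights, so $\lambda$ plays
the role of $r_0$ for all three copies.

{\em The ordinary strands.}
Join the ordinary strands leaving head $i+1$, in order, to the lower
ends of the rungs of body $i$. Join the upper ends of these rungs, in
order, to the ordinary strands entering body $i+1$. Since $m$ is odd and
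$2t$ is even, column $\ell$ of body $i$ corresponds, away from the
middle, to a row $p\equiv\ell+1\pmod2$ of copy $i+1$. This has two
consequences.

First, the lower dark outer cells of body $i$ face the crossings in the
odd rows at the end of head $i+1$. The upper ones face the crossings in
the even rows at the beginning of body $i+1$. Apart from $O(1)$ cells
near the middle and the ends, all these cells become triangles, and we
shade them.

Second, if $\varepsilon=1$, the rungs of body $i$ cross first in the
even rows of copy $i+1$ and then in the odd rows, just as in the
discarded word $L_2L_3$. Their permutation and the permutation of the
ordinary strands under $L_2L_3$ have bounded displacement, and agree
outside three intervals of bounded length. We insert $O(1)$ crossings
above body $i$ to make them equal. If $\varepsilon=0$, both permutations
are trivial.

Since the original word was reversing, each ordinary strand now closes
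up after crossing $\lambda$ once. This gives $3m$ one-sided curves.

{\em The special strands.}
Cut each special strand at its pause. Let $A_i$ and $B_i$ denote the
places just above and just below the middle of body $i$. A special
strand of copy $i$ now consists of two arcs. One runs from $A_{i-1}$ to
the pause. The other runs from the pause, across $\lambda$ and through
the head, to $B_{i-1}$. Hence there are $t$ arcs between each of
$A_{i-1},B_{i-1}$ and each of $A_i,B_i$, and such an arc crosses
$\lambda$ exactly when it has an end at $B_{i-1}$.

Join these arcs into $t$ closed curves of each of the types
$$
 B_0A_1A_2,\qquad A_0B_1A_2,\qquad A_0A_1B_2,\qquad B_0B_1B_2.
$$
Every arc is used once, and all $4t$ curves are one-sided. The ends to
be joined at any one place are separated by $O(1)$ strands, so the joins
add $O(1)$ crossings and spoil $O(1)$ shaded triangles.

{\em The count.}
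Including $\lambda$, we have $n=3m+4t+1$ one-sided curves. The number of
crossings is
$$
 3\tbinom M2+3M(m+1)+O(1)
 =\tfrac12\bigl(9m^2+(24t+3)m\bigr)+O(1)=\tbinom n2+O(1).
$$
Apart from $O(1)$ edges near the corners, the inserted crossings and the
joins, every edge lies on a shaded triangle of one of the pieces or on
a triangle formed by a dark outer cell. Hence the defect is $O(1)$.

{\em The ribbon.}
Let $\varepsilon=0$, and consider the strands $1,2,4$ of copy $1$. In
the plain band they form the ribbon of Lemma~\ref{lm:ribbon}, which has
$2M-3$ rungs and avoids the places $A_i$ and $B_i$. Instead of crossing
$r_1$, they now run through body $0$ as its three rightmost rungs.
There they meet $M$ strands, which cross one another alternately in the
two strips between them. These crossings are further holes, and the
parity check above shows that the alternation continues at both ends.
We obtain a ribbon with $3M-4=n-3$ rungs. The two columns adjacent to
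the old rung $r_2$ have no holes, so they can serve as its last and
first columns.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
It suffices to find a simple arrangement of defect $O(1)$ for every
large even $n$. For $n\equiv2,4\pmod6$, apply Lemma~\ref{lm:uncross} to
Proposition~\ref{pr:three}.

If $n\equiv6\pmod{12}$, write $n=2k-2$ with $k\equiv4\pmod6$. The
arrangement of order $k$ just obtained has a clean pseudoline, and
Proposition~\ref{pr:double} applies.

If $n\equiv0\pmod{12}$, write $n=2k-4$ with $k\equiv2\pmod6$. Take the
curve system of order $k$ in Proposition~\ref{pr:three}, and replace its
ribbon by the band of Lemma~\ref{lm:wide}(i) with $N=k-3$ and $M=k-1$.
By Lemma~\ref{lm:exchange}, this preserves $2X-3T$. Add $O(1)$ crossings
to make the word of the strands reversing. Both bands are regular and
have holes in all but $O(1)$ columns, so another $O(1)$ crossings
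restore the permutation of the rungs. The $N$ old curves then keep their
homotopy classes, and we have a curve system of order $M+N=n$ with
defect $O(1)$.

The number of crossings among the old curves is
$\binom k2-3N+O(1)=\binom N2+O(1)$, both before and after the
replacement. The total number of crossings is therefore
$$
 \tbinom N2+MN+\tbinom M2+O(1)=\tbinom n2+O(1),
$$
and Lemma~\ref{lm:uncross} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cr:other}]
Let $n$ be odd. By Proposition~\ref{pr:double}, no pseudoline of a
projective arrangement is clean, so $3p_3(n)\le n(n-1)-n$. An affine
arrangement has $n(n-2)$ bounded edges, so $3a_3(n)\le n(n-2)$.
Conversely, take an arrangement of order $n+1$ from
Theorem~\ref{th:main}, and either delete one pseudoline or regard it as
the line at infinity. At most $n$ triangles are lost, which leaves
$n(n-2)/3-O(1)$.

Let $n$ be even. The inequality $a_3(n)\le n(n-5/2)/3$ is due to Blanc
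\cite{Bl}. For the lower bound we use the usual addition of a line near
infinity. Take an arrangement of order $n$ from Theorem~\ref{th:main},
and send a clean pseudoline to infinity. There remain
$(n-1)(n-3)/3-O(1)$ bounded triangles, and every second unbounded face
has only two sides. Add a distant pseudoline crossing $n-1$ consecutive
unbounded edges. It closes $(n-2)/2$ of these faces into triangles,
giving $n(n-5/2)/3-O(1)$ in all.
\end{proof}

\begin{thebibliography}{BBL08}

\bibitem[BBL08]{BBL} N.~Bartholdi, J.~Blanc and S.~Loisel,
\emph{On simple arrangements of lines and pseudo-lines in $\mathbb P^2$
and $\mathbb R^2$ with the maximum number of triangles},
Contemp. Math. \textbf{453} (2008), 105--116.

\bibitem[BIU13]{BIU} C.~Beil, A.~Ishii and K.~Ueda,
\emph{Cancellativization of dimer models}, arXiv preprint, 2013.

\bibitem[Bla11]{Bl} J.~Blanc,
\emph{The best polynomial bounds for the number of triangles in a simple
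arrangement of $n$ pseudo-lines}, Geombinatorics \textbf{21} (2011).

\bibitem[Bos39]{Bo} R.~C.~Bose,
\emph{On the construction of balanced incomplete block designs},
Ann. Eugenics \textbf{9} (1939), 353--399.

\bibitem[BRS97]{BRS} J.~Bokowski, J.-P.~Roudneff and T.-K.~Strempel,
\emph{Cell decompositions of the projective plane with Petrie polygons
of constant length}, Discrete Comput. Geom. \textbf{17} (1997), 377--392.

\bibitem[FP84]{FP} Z.~F\"uredi and I.~Pal\'asti,
\emph{Arrangements of lines with a large number of triangles},
Proc. Amer. Math. Soc. \textbf{92} (1984), 561--566.

\bibitem[FR98]{FR} D.~Forge and J.~L.~Ram\'{\i}rez Alfons\'{\i}n,
\emph{Straight line arrangements in the real projective plane},
Discrete Comput. Geom. \textbf{20} (1998), 155--161.

\bibitem[Gr\"u72]{Gr} B.~Gr\"unbaum,
\emph{Arrangements and spreads}, CBMS Regional Conference Series in
Mathematics 10, Amer. Math. Soc., 1972.

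\bibitem[Har85]{Ha} H.~Harborth,
\emph{Some simple arrangements of pseudolines with a maximum number of
triangles}, Ann. New York Acad. Sci. \textbf{440} (1985), 31--33.

\bibitem[Lin81]{Li} S.~Lins,
\emph{A minimax theorem on circuits in projective graphs},
J. Combin. Theory Ser. B \textbf{30} (1981), 253--262.

\bibitem[Rou86]{Ro} J.-P.~Roudneff,
\emph{On the number of triangles in simple arrangements of pseudolines
in the real projective plane}, Discrete Math. \textbf{60} (1986),
243--251.

\end{thebibliography}
\end{document}
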